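\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tS}{\widetilde{S}}

\title{The Team Order Problem: Hardness and a Nearly Optimal Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Gan, Lisowski and Pourmiri (2024) introduced the Team Order problem: pair $n$ players with $n$ opponents so as to maximize the probability of winning a majority of the $n$ independent matches. They conjectured that the problem is hard, and gave an approximation scheme with additive error for win probabilities bounded away from $0$ and $1$.

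We prove the conjecture. Team Order is $\NP$-complete, even when the win probabilities come from one strength per contestant as in the Bradley--Terry model. We also determine the cost of approximation up to a $\log\log(1/\eps)$ factor in the exponent. For arbitrary win probabilities and input length $N$, we give a randomized algorithm with \emph{relative} error $\eps$, in both the winning and the losing probability, that runs in time $2^{O(\log^2(1/\eps))}\poly(N)$. Under the Exponential Time Hypothesis, even additive error $\eps$ cannot be achieved in time $2^{o(\log^2(1/\eps)/\log\log(1/\eps))}\poly(N)$, so there is no FPTAS.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Aziz, Gan, Lisowski and Pourmiri~\cite{AGLP24} introduced the Team Order problem as a model of how a captain should respond to the line-up of a rival team. Each team has $n$ members. Our player~$i$ beats opponent~$j$ with a known probability~$p_{ij}$, and the matches are independent. The captain picks a perfect matching between players and opponents, and wants to maximize the probability of winning at least $L$ matches. Usually $L=\lfloor n/2\rfloor+1$. The same question arises when one assigns workers to jobs, or recommendations to display slots, and is judged by whether a target number of the assignments succeed.

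The expected number of wins is maximized by a maximum-weight matching. The probability of reaching a target behaves differently, because it depends on the whole distribution of the score. A maximum-weight matching can have winning probability zero while another matching has a positive one~\cite{AGLP24}. Aziz et al.\ showed that a given line-up can be evaluated in polynomial time, and solved the case of two distinct nonzero probabilities. Their main result is a polynomial-time approximation scheme (PTAS) with additive error~$\eps$, for probabilities bounded away from $0$ and~$1$ by a constant. They conjectured that the general problem is hard. To our knowledge, no hardness result and no multiplicative guarantee has been obtained since.

We show that Team Order is $\NP$-complete, already in the Bradley--Terry model (Theorem~\ref{thm:np}). Under the Exponential Time Hypothesis (ETH), we show that the running time of an approximation scheme must be at least quasi-polynomial in $1/\eps$ (Theorem~\ref{thm:eth}). We nearly match this bound by a scheme that has relative error and needs no assumption on the probabilities (Theorem~\ref{thm:scheme}).

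\paragraph{Computational Hardness for Team Order}
In the Bradley--Terry model~\cite{BT52}, a contestant of strength $\alpha$ beats one of strength $\beta$ with probability $\alpha/(\alpha+\beta)$. Every player can then beat every opponent, and all players rank the opponents in the same way. In particular, we cannot build gadgets by forbidding pairs.

Our reduction from Partition uses $m$ regular players, $m$ very weak reserves, and the target $m+1$. To first order, the team wins only if all the regulars and one reserve win. The objective is thus a product over the regulars, multiplied by a sum over the reserves. The logarithm of this sum is strictly concave, and its tangent sets a price on each opponent. We choose the strengths so that, at these prices, each regular is almost indifferent between two private opponents and strongly prefers them to all others. The $m$ binary choices are then decided by the gap between the logarithm and its tangent, which vanishes exactly for an even partition.

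\paragraph{Hardness of Approximation}
A reduction that encodes one equation with $b$-bit coefficients has a gap of $2^{-O(b)}$, and says nothing against an FPTAS. We therefore encode many short equations in one winning probability. We use line-ups whose matches come in pairs with win probabilities $p$ and $1-p$. Such a line-up wins and loses equally often, so the captain's only aim is to avoid a tie. The probability of a tie is the integral of a positive product (Lemma~\ref{lem:mirror}). When we perturb $d+1$ different base probabilities and cancel the first-order term, what remains is a positive definite quadratic form that tests $d$ equations at once. Its least eigenvalue is $n^{-O(d)}$ or more. So $d$ equations of $B$ bits each cost only $O(B+d\log n)$ bits of accuracy.

\paragraph{Approximation Scheme}
Known approximations to sums of Bernoulli variables control the total variation distance. This is of no use when the optimal winning probability is exponentially small, or exponentially close to~$1$. We first tilt all the probabilities so that the target becomes a typical score of the optimal line-up. The winning probability then factors into a product over the matches and a quantity that is at least inverse polynomial in the tilted variance. We record the first factor by one additive statistic, and the second by rounded power sums. The number of power sums depends on the variance: $O(\log(1/\eps))$ when it is small, and $O(1)$ when it is large. This keeps the exponent of $N$ independent of~$\eps$. All the statistics fit in one integer weight per edge, and an algorithm for exact-weight matching finishes the job. The argument also applies to other feasibility constraints (Corollary~\ref{cor:apps}).

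\subsection{Additional Related Works}
\label{sec:related}

Tang, Shoham and Lin~\cite{TSL09} studied the design of team competitions, and McClure et al.~\cite{MCRC12} optimized line-ups for the Ryder Cup. Broadie and Petkova~\cite{BP26} considered win probabilities that are linear in the difference of strengths, and found the optimal line-up for all but a few targets.

Writing the input of a number problem into the parameters of a stochastic problem, and detecting a solution as the unique optimum of a function of one variable, is an established way to prove hardness. It was used by Agrawal, Sethuraman and Zhang~\cite{ASZ20} for optimal ordering in a stopping problem. Fu, Li and Liu~\cite{FLL23} used it for Pandora's problem with nonobligatory inspection, with exponentially small parameters, second-order expansions and strong convexity. Section~\ref{sec:np} uses this technique, and Section~\ref{sec:eth} develops a version with many dimensions.

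Our algorithm combines several known tools. Li and Deshpande~\cite{LD11} and Li and Yuan~\cite{LY13} reduced stochastic optimization to exact-weight problems by means of additive signatures; their guarantees for threshold probabilities are additive and relax the threshold. Daskalakis and Papadimitriou~\cite{DP15} showed that $O(\log(1/\eps))$ moments determine a sum of Bernoulli variables up to total variation distance~$\eps$. Diakonikolas, Kane and Stewart~\cite{DKS16} obtained covers of size $n(1/\eps)^{O(\log(1/\eps))}$ from rounded Taylor coefficients of the logarithm of the Fourier transform, and Lemma~\ref{lem:close} is a variant of their argument. Exponential tilting is the classical device of large deviation theory. What Section~\ref{sec:scheme} adds is relative error at an exact threshold, within a running time that we show to be nearly optimal.

\section{Preliminaries}
\label{sec:prelim}

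An instance of Team Order consists of rational numbers $p_{ij}\in[0,1]$ for $i,j\in[n]$, written in binary, and a target $L\in[n]$. We write $N$ for the input length. A \emph{line-up} is a permutation $\pi$ of~$[n]$. Its \emph{score} $S_\pi$ is a sum of independent Bernoulli variables with means $p_{i,\pi(i)}$. Let
\[
W(\pi)=\Prb[S_\pi\ge L],\qquad \OPT=\max_\pi W(\pi).
\]
A \emph{majority instance} has $L=\lfloor n/2\rfloor+1$. The decision version asks whether $\OPT\ge q$ for a given rational~$q$. It lies in $\NP$, because dynamic programming computes $W(\pi)$ exactly in polynomial time~\cite{AGLP24}. All other symbols are local to their section and its appendix.

\paragraph{Sums of Bernoulli Variables.}
The first part of the next fact follows by conditioning, and the second by Newton's inequalities~\cite{HLP52}.

\begin{fact}
\label{fact:pbd}
Let $S=X_1+\dots+X_n$ be a sum of independent Bernoulli variables with means $p_1,\dots,p_n$.
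\begin{enumerate}
\item $\Prb[S\ge L]$ is affine in each $p_i$, with slope $\Prb[S-X_i=L-1]\in[0,1]$.
\item The support of $S$ is an interval of integers, on which the mass function of $S$ is log-concave.
\end{enumerate}
\end{fact}

\paragraph{Exact-Weight Matching.}
Mulmuley, Vazirani and Vazirani solved the exact matching problem in randomized polynomial time. Subdividing edges gives the following standard form; see also~\cite{CGM92}.

\begin{thm}[\cite{MVV87}]
\label{thm:mvv}
Given a graph on $n$ vertices with edge weights in $\{0,\dots,U\}$ and an integer~$t$, a randomized algorithm running in time $\poly(n,U)$ finds a perfect matching of weight exactly~$t$ with probability at least $1/2$, if there is one.
\end{thm}

\paragraph{The Exponential Time Hypothesis.}
We use ETH in the form given by the sparsification lemma~\cite{IPZ01}: satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$. Randomized ETH asserts the same for bounded-error algorithms.

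\section{Hardness of Team Order}
\label{sec:np}

It is convenient to describe an opponent by the reciprocal of her strength.

\begin{definition}
In a \emph{Bradley--Terry instance}, each player has a rational \emph{strength} $\alpha>0$, each opponent has a rational \emph{weakness} $u>0$, and the player wins their match with probability $\alpha u/(1+\alpha u)$.
\end{definition}

\begin{thm}
\label{thm:np}
The decision version of Team Order is $\NP$-complete, even for Bradley--Terry majority instances.
\end{thm}

\subsection{Reduction}

Partition asks, given positive integers $a_1,\dots,a_m$ with $m\ge2$, whether $\sum_i s_ia_i=0$ for some $s\in\{\pm1\}^m$. It is $\NP$-complete~\cite{GJ79}. Set
\begin{gather*}
A=\sum_i a_i,\qquad T=\frac{m(m+1)}2,\qquad K=100T^2A^3,\qquad h_i=\frac{a_i}K,\qquad H=\frac AK,\\
\gamma=\frac1{K^2T^2},\qquad \delta=\frac{\gamma}{400T^2},\qquad b_i=\frac{i^2}{T-i}.
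\end{gather*}
Note that $T\ge3$, $H\le 1/(100T^2)$ and $H^3=\gamma/100$. The instance has $n=2m$ and $L=m+1$. For each $i\in[m]$ it contains
\begin{itemize}
\item two opponents, of weaknesses $i-h_i$ and $i+h_i$;
\item a \emph{regular} player $i$, of strength $1/b_i$;
\item a \emph{reserve} player, of strength $\delta$.
\end{itemize}
All these numbers have polynomial length, and the weaknesses sum to $2T$.

\subsection{Line-ups and Their Winning Probabilities}

Fix a line-up $\pi$. Let $u_i$ be the weakness of the opponent of regular~$i$, and let $D=\sum_i(u_i-i)$. The opponents of the reserves have total weakness $T-D>0$. Define
\[
\Psi(\pi)=(T-D)\prod_{i=1}^m\frac{u_i}{u_i+b_i},\qquad f_i(u)=\ln\frac{u}{u+b_i}.
\]
The next two statements are proved in Appendix~\ref{app:np}. The first says that $\Psi$ is the objective up to scaling and a small error. The second says that each $f_i$ has the same slope at its own point~$i$, and falls well below its tangent elsewhere.

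\begin{lemma}
\label{lem:psi}
Every line-up satisfies $|W(\pi)/\delta-\Psi(\pi)|\le\gamma/100$.
\end{lemma}

\begin{claim}
\label{clm:f}
We have $f_i(i)=\ln(1-i/T)$, $f_i'(i)=1/T$, $-1\le f_i''(i)\le0$, and $|f_i'''(u)|\le16$ for $u\ge1/2$. Moreover, for $0<u\le m+1$,
\begin{equation}
\label{eq:tangent}
f_i(u)\le f_i(i)+\frac{u-i}{T}-\frac{(u-i)^2}{3T^2}.
\end{equation}
\end{claim}

\subsection{Correctness of Reduction}

Call a line-up \emph{paired} if $u_i=i+s_ih_i$ for all $i$, with some $s\in\{\pm1\}^m$. Call it \emph{balanced} if in addition $\sum_is_ia_i=0$. A balanced line-up exists if and only if the Partition instance has a solution. Let
\[
Q=T\prod_i(1-i/T),\qquad \kappa=\frac12\sum_if_i''(i)h_i^2\in[-H^2/2,0],\qquad C=\ln Q+\kappa.
\]

\begin{lemma}
\label{lem:gap}
If $\pi$ is balanced, then $\ln\Psi(\pi)\ge C-0.03\gamma$. Otherwise $\ln\Psi(\pi)\le C-0.3\gamma$.
\end{lemma}

\begin{proof}
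We have $\ln\Psi(\pi)=\ln T+\ln(1-D/T)+\sum_if_i(u_i)$.

Suppose that $\pi$ is not paired. Then $|u_i-i|\ge1/2$ for some~$i$. Sum \eqref{eq:tangent} over all regulars and use $\ln(1-D/T)\le-D/T$. The linear terms cancel, and
\[
\ln\Psi(\pi)\le\ln Q-\frac1{12T^2}\le C+\frac{H^2}2-\frac1{12T^2}\le C-\gamma.
\]

Suppose that $\pi$ is paired, so that $D=\sum_is_ia_i/K$. Expand each $f_i$ at~$i$. The quadratic terms do not depend on the signs, so
\[
\ln\Psi(\pi)=C+\Bigl(\ln(1-D/T)+D/T\Bigr)+\rho,\qquad|\rho|\le\tfrac{16}{6}\sum_ih_i^3\le3H^3=0.03\gamma.
\]
If $\pi$ is balanced, the bracket is zero. Otherwise $1/K\le|D|\le H$. Since $\ln(1-x)+x\le-x^2/3$ for $|x|\le1/2$, the bracket is then at most $-\gamma/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By concavity of the logarithm, $1-x\ge3^{-3x/2}$ on $[0,2/3]$. The numbers $i/T$ lie in this interval and sum to~$1$. Hence $e^C\ge3\cdot3^{-3/2}e^{-H^2/2}\ge1/2$, and the error in Lemma~\ref{lem:psi} is at most $0.02\gamma e^C$. By Lemma~\ref{lem:gap},
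\[
\OPT\ge\delta e^C(1-0.05\gamma)\ \text{ if a partition exists},\qquad
\OPT\le\delta e^C(1-0.2\gamma)\ \text{ otherwise}.
\]
Take the rational threshold $q=\delta Q(1+\kappa)(1-0.1\gamma)$. We have $e^\kappa(1-\kappa^2)\le1+\kappa\le e^\kappa$ and $\kappa^2\le H^3=0.01\gamma$. So $q/(\delta e^C)$ lies in $[1-0.11\gamma,\,1-0.1\gamma]$, and $q$ separates the two cases.
\end{proof}

\section{Hardness of Approximation}
\label{sec:eth}

The instances above have exponentially small winning probabilities. The instances in this section lie in the setting of the PTAS of~\cite{AGLP24}, where all probabilities are bounded away from $0$ and~$1$.

\begin{thm}
\label{thm:eth}
Assume ETH, and consider majority instances with all $p_{ij}\in[0.01,0.99]$. No algorithm that runs in time
\[
2^{o(\log^2(1/\eps)/\log\log(1/\eps))}\cdot\poly(N)
\]
finds, for every such instance and every $\eps>0$, a line-up with $W(\pi)\ge\OPT-\eps$. In particular there is no FPTAS, additive or multiplicative. Nor is there an exact algorithm whose running time is polynomial in $n$ and the common denominator of the $p_{ij}$. Under randomized ETH, the same holds for randomized algorithms.
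\end{thm}

\subsection{Mirrored Line-ups and Their Winning Probabilities}

A \emph{mirrored pair with parameter} $\nu\in[0,1]$ is a pair of matches with win probabilities $\frac12(1\pm\sqrt{1-\nu})$. These probabilities have sum $1$ and product $\nu/4$. In this section, expectations are over $x=\sin^2(\theta/2)$ with $\theta$ uniform on $[-\pi,\pi]$. This variable has density $1/(\pi\sqrt{x(1-x)})\ge1/2$ on $(0,1)$, and rational moments $\E[x^j]=\binom{2j}j4^{-j}$.

\begin{lemma}
\label{lem:mirror}
Let $S$ be the total score of $k$ mirrored pairs with parameters $\mu_1,\dots,\mu_k$. Then
\[
\Prb[S=k]=\E\Bigl[\prod_{i=1}^k(1-\mu_ix)\Bigr],\qquad\Prb[S\ge k+1]=\frac{1-\Prb[S=k]}2.
\]
\end{lemma}

\begin{proof}
The score of pair $i$, minus one, takes each of the values $\pm1$ with probability $\mu_i/4$ and is $0$ otherwise. It is symmetric, with characteristic function $1-\mu_i\sin^2(\theta/2)$. Fourier inversion gives the first identity, and symmetry gives the second.
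\end{proof}

\subsection{Reduction}

We start from a 3-CNF formula with $M$ clauses, $M$ large, and put
\[
d=\bigl\lceil\sqrt{M/\log M}\,\bigr\rceil,\qquad B=\lceil M/d\rceil.
\]
The first step is a variant of the textbook reduction to Partition. Its proof is in Appendix~\ref{app:eth}.

\begin{lemma}
\label{lem:vectors}
In polynomial time one can compute $m\in[M,5M+1]$ and integers $v_{j,a}$, for $j\in[m]$ and $a\in[d]$, with $\sum_j|v_{j,a}|\le8^B$ for every $a$, such that the formula is satisfiable if and only if some $s\in\{\pm1\}^m$ has $\sum_js_jv_{j,a}=0$ for all $a\in[d]$.
\end{lemma}

\paragraph{Parameters.}
Let $k=m(d+1)$. For $a=0,\dots,d$ define
\[
\nu_a=\frac{d+a}{4d}\in\Bigl[\frac14,\frac12\Bigr],\qquad g_a(x)=\frac x{1-\nu_ax},\qquad G(x)=\prod_{a=0}^d(1-\nu_ax)^m,\qquad\ell_a=\E[Gg_a].
\]
On $[0,1]$ we have $0\le G\le1$ and $x\le g_a\le2x$, so $0<\ell_a\le2\ell_0$. Both $Gg_a$ and $Gg_a^2$ are polynomials, so their expectations are rationals computable in polynomial time. We give each vector an extra coordinate
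\begin{equation}
\label{eq:cancel}
v_{j,0}=-\frac1{\ell_0}\sum_{a=1}^d\ell_av_{j,a},
\end{equation}
whose purpose is to cancel a first-order term. From now on $a$ ranges over $0,\dots,d$. Finally let
\[
V=3d\cdot8^B,\qquad\lambda=k^{-8(d+1)},\qquad\eta=\frac\lambda{100V^3},
\]
and note that $\sum_{j,a}|v_{j,a}|\le V$.

\paragraph{The Instance.}
There are $n=2k$ players, and $L=k+1$. For each $j\in[m]$, seat the $2(d+1)$ players $(j,a,\pm)$ and $2(d+1)$ new opponents alternately around a cycle. For $s\in\{\pm1\}$, player $(j,a,\pm)$ wins with probability
\[
\tfrac12\Bigl(1\pm\sqrt{1-\nu_a+s\eta v_{j,a}}\Bigr)
\]
against her clockwise neighbor when $s=1$, and against her other neighbor when $s=-1$. She beats every other opponent with probability $1/32$. We round these real numbers at the end of the proof.

The \emph{base probability} of player $(j,a,\pm)$ is $\frac12(1\pm\sqrt{1-\nu_a})\in[\frac1{16},\frac{15}{16}]$. The derivative of $\frac12\sqrt{1-\nu}$ is at most $1/2$ in absolute value for $\nu\le3/4$. So her two special probabilities are within $\eta|v_{j,a}|/2$ of the base probability. Summed over all players, these deviations are at most $\eta V$.

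\subsection{Correctness of Reduction}

Call a line-up \emph{cyclic} if every player meets one of her neighbors. An even cycle has two perfect matchings, so the cyclic line-ups correspond to sign vectors $s\in\{\pm1\}^m$. The line-up $\pi_s$ consists of $k$ mirrored pairs, with parameters $\nu_a-s_j\eta v_{j,a}$.

\begin{claim}
\label{clm:cyclic}
Every optimal line-up is cyclic.
\end{claim}

The proof is in Appendix~\ref{app:eth}. The next lemma is the heart of the reduction. Define the rational number
\[
C=\E[G]-\frac{\eta^2}2\sum_{j,a}v_{j,a}^2\,\E[Gg_a^2].
\]

\begin{lemma}
\label{lem:expand}
Let $s\in\{\pm1\}^m$ and $z_a=\sum_js_jv_{j,a}$. Then
\[
\Prb[S_{\pi_s}=k]=C+\frac{\eta^2}2\,\E\Bigl[G\cdot\Bigl(\sum_az_ag_a\Bigr)^2\Bigr]+\rho,\qquad|\rho|\le0.08\,\eta^2\lambda.
\]
\end{lemma}

\begin{proof}
Put $y_{j,a}=s_j\eta v_{j,a}g_a(x)$. Lemma~\ref{lem:mirror} gives $\Prb[S_{\pi_s}=k]=\E[G\prod_{j,a}(1+y_{j,a})]$. We have $Y:=\sum_{j,a}|y_{j,a}|\le2\eta V\le1$. Therefore
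\[
\prod_{j,a}(1+y_{j,a})=1+\sum y_{j,a}+\frac12\Bigl(\sum y_{j,a}\Bigr)^2-\frac12\sum y_{j,a}^2
\]
up to an error of at most $\sum_{i\ge3}Y^i/i!\le Y^3\le0.08\,\eta^2\lambda$. Multiply by $G$ and take expectations. The linear term gives $\eta\sum_js_j\sum_a\ell_av_{j,a}$, which is zero by~\eqref{eq:cancel}. The first and last terms together give $C$, since $s_j^2=1$. In the remaining term, $\sum y_{j,a}=\eta\sum_az_ag_a$.
\end{proof}

It remains to show that the quadratic form detects a violated equation.

\begin{lemma}
\label{lem:condition}
If $z\in\mathbb R^{d+1}$ has $|z_a|\ge1$ for some $a$, then $\E[G\cdot(\sum_bz_bg_b)^2]\ge\lambda$.
\end{lemma}

\begin{proof}
The polynomial $r(x)=\sum_bz_b\prod_{c\ne b}(1-\nu_cx)$ has degree at most~$d$, and $|\sum_bz_bg_b(x)|\ge x|r(x)|$ on $[0,1]$. Let $\xi=1/\nu_a\in[2,4]$. For $c\ne a$ we have $|1-\nu_c\xi|=|a-c|/(d+a)\ge1/k$. Hence $|r(\xi)|\ge k^{-d}$.

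Let $h=k^{-2}$. For $t\in[0,h]$, interpolate $r$ at the nodes $t+ih$, $i=1,\dots,d+1$. They lie in $J=[h,(d+2)h]\subseteq[h,1/k]$. Each Lagrange basis polynomial has absolute value at most $(4/h)^d\le k^{3d}$ at~$\xi$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^{d+1}r(t+ih)^2\ge\frac{r(\xi)^2}{(d+1)k^{6d}}\ge k^{-8d-1}.
\]
Integrating over $t$ gives $\int_Jr^2\ge k^{-8d-3}$. On $J$ we have $G\ge(1-\frac1{2k})^k\ge\frac12$ and $x^2\ge k^{-4}$, and the density of $x$ is at least~$\frac12$. The expectation is therefore at least $k^{-8d-7}/4\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
If the formula is satisfiable, some $s$ has $z_1=\dots=z_d=0$, and then $z_0=0$ by~\eqref{eq:cancel}. Otherwise, for every $s$, one of the integers $z_1,\dots,z_d$ is nonzero. Write $q=(1-C)/2$. Claim~\ref{clm:cyclic} and Lemmas~\ref{lem:mirror}, \ref{lem:expand} and~\ref{lem:condition} give
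\[
\OPT\ge q-0.04\,\eta^2\lambda\ \text{ if the formula is satisfiable},\qquad\OPT\le q-0.21\,\eta^2\lambda\ \text{ otherwise}.
\]
Let $\eps$ be the largest power of $2$ that is at most $\eta^2\lambda/100$. Replace each probability by a multiple of $\eps/n$ within distance $\eps/n$ of it. This takes time $\poly(M)$ and leaves all probabilities in $[0.01,0.99]$. By Fact~\ref{fact:pbd}, it changes each winning probability by at most~$\eps$.

Take a line-up that is within $\eps$ of optimal for the rounded instance. Its winning probability is at least $q-0.06\,\eta^2\lambda$ if the formula is satisfiable, and at most $q-0.2\,\eta^2\lambda$ otherwise. Evaluating it decides satisfiability.

Finally, $N=\poly(M)$ and $\log(1/\eps)=\Theta(d\log k+B)=\Theta(\sqrt{M\log M})$. Thus
\[
\log^2(1/\eps)/\log\log(1/\eps)=\Theta(M),
\]
and the common denominator $n/\eps$ is $2^{o(M)}$. Each algorithm in the statement would decide satisfiability in time $2^{o(M)}$.
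\end{proof}

\section{Approximation Scheme}
\label{sec:scheme}

Our scheme uses nothing about matchings except Theorem~\ref{thm:mvv}, so we present it for general set systems. Proofs left out of this section are in Appendix~\ref{app:scheme}.

\subsection{The Framework and Its Application to Team Order}

Let $E$ be a finite set, with a rational probability $p_e$ for each $e\in E$. Let $\cF$ be a nonempty family of $n$-element subsets of~$E$, and let $L\in[n]$. For $I\subseteq E$, let $S_I$ be a sum of independent Bernoulli variables with means $p_e$, $e\in I$. Put $W(I)=\Prb[S_I\ge L]$ and $\OPT=\max_{I\in\cF}W(I)$. As before, $N$ is the input length.

An \emph{exact-weight algorithm} for $\cF$ receives weights $\omega:E\to\{0,\dots,U\}$ and an integer~$t$. In time $\poly(N,U)$ it returns a member of $\cF$ or fails. If some $I\in\cF$ has $\omega(I):=\sum_{e\in I}\omega(e)=t$, it must return such a set with probability at least~$1/2$.

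\begin{thm}
\label{thm:scheme}
Suppose that $\cF$ has an exact-weight algorithm. For every $\eps\in(0,1/2]$, in time $2^{O(\log^2(1/\eps))}\poly(N)$ and with probability at least $3/4$, one can find $I\in\cF$ with
\[
W(I)\ge(1-\eps)\OPT\qquad\text{and}\qquad1-W(I)\le(1+\eps)(1-\OPT).
\]
The scheme is deterministic if the exact-weight algorithm is.
\end{thm}

\begin{corollary}
\label{cor:apps}
These guarantees hold for Team Order with arbitrary probabilities and target. They hold deterministically for choosing an odd number of jurors, each with a cost and an independent probability of voting correctly, so as to maximize the probability of a correct majority within a budget.
\end{corollary}

\begin{proof}
For Team Order use Theorem~\ref{thm:mvv}. For juries, try every odd size~$n$. A dynamic program that stores the cheapest subset of each prefix of the candidates, for each cardinality and total weight, is an exact-weight algorithm.
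\end{proof}

The second problem is the budgeted jury selection problem of Cao et al.~\cite{CSTC12}. For Team Order, randomness enters only through Theorem~\ref{thm:mvv}. Du~\cite{Du26} has announced a deterministic polynomial-time algorithm for bipartite exact matching, which would remove it; we do not rely on that result.

Theorem~\ref{thm:scheme} follows from the next proposition, which does not involve~$\cF$.

\begin{proposition}
\label{prop:weights}
For some $U=2^{O(\log^2(1/\eps))}\poly(N)$, one can compute in time $\poly(N,U)$ a list of functions $\omega:E\to\{0,\dots,U\}$ with the following property. For every $n$-element set $I$, the list contains an $\omega$ such that every $n$-element set $I'$ with $\omega(I')=\omega(I)$ satisfies $|W(I')-W(I)|\le\eps W(I)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
The losing probability $1-W(I)$ is the winning probability for the probabilities $1-p_e$ and the target $n-L+1$. Compute the list of Proposition~\ref{prop:weights} for both the given instance and this complementary one. For each listed $\omega$ and each $t\in\{0,\dots,nU\}$, run the exact-weight algorithm three times. Evaluate all returned sets exactly, and output the best.

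An optimal set determines one pair $(\omega,t)$ from each list. With probability at least $3/4$, a set of weight $t$ is found for both pairs. One of these sets satisfies the first inequality, and the other satisfies the second. The best returned set then satisfies both.
\end{proof}

\subsection{Tilting}

For $\tau\ge1$, define
\[
z_e=1-p_e+\tau p_e\in[1,\tau],\qquad q_e=\tau p_e/z_e,\qquad Z(I)=\prod_{e\in I}z_e.
\]
Let $\tS_I$ be a sum of independent Bernoulli variables with means $q_e$, $e\in I$. Comparing the two measures outcome by outcome gives $\Prb[S_I=i]=Z(I)\tau^{-i}\Prb[\tS_I=i]$. Hence
\begin{equation}
\label{eq:tilt}
W(I)=\tau^{-L}Z(I)\,Q(I),\qquad Q(I):=\sum_{i\ge L}\tau^{L-i}\,\Prb[\tS_I=i].
\end{equation}
The coefficients $\tau^{L-i}$ lie in $[0,1]$. So $Q$ is insensitive to small changes in the distribution of~$\tS_I$, provided that $Q(I)$ is not itself too small. We can ensure this with a tilt from the grid
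\[
\cT=\{2^a(1+b/n):a,b\in\mathbb Z,\ 0\le a\le N,\ 0\le b<n\}.
\]

\begin{lemma}
\label{lem:tilt}
If $|I|=n$ and $W(I)>0$, then some $\tau\in\cT$ gives $Q(I)\ge\frac13\max_i\Prb[\tS_I=i]$.
\end{lemma}

\subsection{Signatures}

Fix $\tau\in\cT$. Divide $E$ into three \emph{classes}: $e$ is \emph{low} if $q_e\le1/4$, \emph{high} if $q_e\ge3/4$, and \emph{middle} otherwise. Let $x_e=1-q_e$ for high elements, and $x_e=q_e$ for the others. Then $q_e(1-q_e)\le x_e\le4q_e(1-q_e)$. So $X(I):=\sum_{e\in I}x_e$ satisfies
\begin{equation}
\label{eq:var}
X(I)/4\le\mathbf{Var}[\tS_I]\le X(I).
\end{equation}
Let $R_0=\lceil c/\eps\rceil$, where $c$ is a sufficiently large absolute constant. The \emph{scale} of $I$ is $\max\{R_0,\lceil X(I)\rceil\}$. For an integer $R\ge R_0$, put
\[
D=\begin{cases}\lceil600\log_2R\rceil&\text{if }R=R_0,\\32&\text{if }R>R_0,\end{cases}\qquad\Delta=4^{-D}R^{-1200}.
\]
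We have made no attempt to optimize the constants. In both cases $1/\Delta$ is an integer of size $R^{O(1)}$.

\begin{definition}
\label{def:sig}
The \emph{$(\tau,R)$-signature} of an $n$-element set $I$ has the following entries. For each class, with sums over the elements of $I$ in that class, it has
\begin{enumerate}
\item the number of these elements;
\item the \emph{first-order entry} $\sum_e\lfloor nx_e/\Delta\rfloor$;
\item the \emph{higher-order entries} $\sum_e\lfloor x_e^j/\Delta\rfloor$, for $j=2,\dots,D$.
\end{enumerate}
Its last entry is $\sum_{e\in I}\lfloor\log_{1+1/(nR)}z_e\rfloor$.
\end{definition}

The higher-order entries are rounded on a grid that does not depend on~$n$. This is affordable because the rounding error of an element is small relative to its own $x_e$. The signature still determines the tilted distribution accurately.

\begin{lemma}
\label{lem:close}
Let $I$ and $I'$ be $n$-element sets with the same $(\tau,R)$-signature, where $R$ is the scale of~$I$. Then
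\[
\sum_i\bigl|\Prb[\tS_I=i]-\Prb[\tS_{I'}=i]\bigr|\le7R^{-3}.
\]
\end{lemma}

\begin{lemma}
\label{lem:pack}
For some $U=2^{O(\log^2(1/\eps))}\poly(N)$ the following holds. Given $\tau\in\cT$ and $R_0\le R\le\max\{R_0,n\}$, one can compute $\omega_{\tau,R}:E\to\{0,\dots,U\}$ in time $\poly(N,U)$ such that, for all $n$-element sets $I,I'$ with $X(I)\le R$, equality of $\omega_{\tau,R}(I)$ and $\omega_{\tau,R}(I')$ implies equality of their $(\tau,R)$-signatures.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
The list consists of all the functions $\omega_{\tau,R}$ and the indicator function of $\{e:p_e>0\}$. The indicator handles the case $W(I)=0$, which occurs exactly when fewer than $L$ elements of $I$ have $p_e>0$.

Suppose that $W(I)>0$. Take $\tau$ from Lemma~\ref{lem:tilt}, and let $R$ be the scale of $I$ for this tilt. If $\omega_{\tau,R}(I')=\omega_{\tau,R}(I)$, then $I$ and $I'$ have the same signature. The last entry gives $e^{-1/R}\le Z(I')/Z(I)\le e^{1/R}$.

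By \eqref{eq:var} and Chebyshev's inequality, $\tS_I$ is within $2\sqrt R$ of its mean with probability at least $3/4$. That range contains at most $5R$ integers, so Lemma~\ref{lem:tilt} gives $Q(I)\ge1/(20R)$. By Lemma~\ref{lem:close},
\[
|Q(I')-Q(I)|\le7R^{-3}\le140R^{-2}\,Q(I).
\]
Now \eqref{eq:tilt} shows that $|W(I')/W(I)-1|=O(1/R)$. This is at most $\eps$, because $R\ge c/\eps$.
\end{proof}

\section{Conclusion and Open Problems}

Team Order is $\NP$-complete, and under randomized ETH the best exponent in the running time of an approximation scheme is $\log^2(1/\eps)$, up to a factor of $\log\log(1/\eps)$. We do not know how to close this last gap. Our lower bound on approximation uses general probability matrices, which leaves open whether Bradley--Terry instances admit an FPTAS. It is also open whether the general problem is strongly $\NP$-hard, since we exclude pseudo-polynomial algorithms only under ETH.

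\appendix

\section{Omitted Proofs from Section~\ref{sec:np}}
\label{app:np}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $\Lambda=T-D\le2T$, and let $\Pi=\prod_iu_i/(u_i+b_i)$ be the probability that all regulars win. Let $\beta_1$ and $\beta_2$ be the probabilities that at least one reserve wins, and that at least two do. The team wins if all regulars and some reserve win. Any other way of reaching $m+1$ wins needs two reserves. Thus
\[
\Pi\beta_1\le W(\pi)\le\Pi\beta_1+\beta_2.
\]
Union bounds give $\beta_1\le\delta\Lambda$ and $\beta_2\le(\delta\Lambda)^2/2$. All reserves lose with probability $\prod_u(1+\delta u)^{-1}\le(1+\delta\Lambda)^{-1}$, where $u$ runs over the weaknesses of their opponents. So $\beta_1\ge\delta\Lambda-(\delta\Lambda)^2$. Altogether, $|W(\pi)/\delta-\Lambda\Pi|\le\delta\Lambda^2\le4\delta T^2=\gamma/100$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:f}]
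Write $b=b_i$. Then $i+b=iT/(T-i)$ and $b/i=(i+b)/T$. The statements about $f_i(i)$ and the derivatives follow from these identities and
\[
f_i'(u)=\frac b{u(u+b)},\qquad f_i''(u)=\frac1{(u+b)^2}-\frac1{u^2},\qquad f_i'''(u)=\frac2{u^3}-\frac2{(u+b)^3}.
\]
For \eqref{eq:tangent}, use $y\le e^y-1$:
\[
f_i(u)-f_i(i)\le\frac{u(i+b)}{i(u+b)}-1=\frac{b(u-i)}{i(u+b)}=\frac{(u-i)(i+b)}{T(u+b)}=\frac{u-i}T-\frac{(u-i)^2}{T(u+b)}.
\]
Finally, $b\le m^2/(T-m)=2m/(m-1)\le4$, so $u+b\le m+5\le3T$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:eth}}
\label{app:eth}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
By repeating literals and deleting unused variables, we may assume that each clause has three literals and that there are at most $3M$ variables. Introduce a sign for each variable, two signs $y,y'$ for each clause, and one more sign~$\sigma$. A literal is represented by the sign of its variable or by the negative of that sign. For a clause with literals $l_1,l_2,l_3$, write the equation
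\[
l_1+l_2+l_3+y+y'-\sigma=0.
\]
The system is homogeneous, so we may assume $\sigma=1$. The equation can then be satisfied by a choice of $y,y'$ if and only if $l_1+l_2+l_3\ne-3$. So the system has a solution in signs if and only if the formula is satisfiable.

Split the equations into $d$ groups of at most $B$ each. Within group $a$, multiply the equations by $1,8,8^2,\dots$ and add them. Let $v_{j,a}$ be the resulting coefficient of the $j$th sign. Then $\sum_j|v_{j,a}|\le6(8^B-1)/7\le8^B$. For any signs, each original left-hand side is an integer in $[-6,6]$, and so is divisible by $8$ only if it is zero. The combined equation therefore holds if and only if all equations in its group hold.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:cyclic}]
Let $W_0$ be the winning probability when every player wins with her base probability. By Fact~\ref{fact:pbd}, each cyclic line-up has $W\ge W_0-\eta V$.

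In any other line-up, some player wins with probability $1/32$. Let $p\ge1/16$ be her base probability. Starting from the base probabilities, lower hers to $1/32$. By Fact~\ref{fact:pbd}, the winning probability drops by at least $p/2$ times the probability that the other players score exactly~$k$. They do so if her mirror partner wins and the remaining $k-1$ pairs score exactly $k-1$. By Lemma~\ref{lem:mirror}, the drop is at least
\[
\frac{p(1-p)}2\,\E\bigl[(1-x/2)^{k}\bigr]\ge\frac1{32}\cdot\frac12\cdot\Prb[x\le1/k]\ge\frac1{128k}.
\]
The actual probabilities of the other players exceed their base probabilities by at most $\eta V$ in total. So this line-up has $W\le W_0-1/(128k)+\eta V$. This is less than $W_0-\eta V$, because $2\eta V\le\lambda/50$ and $\lambda\le k^{-16}$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:scheme}}
\label{app:scheme}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
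Let $f(i)=\Prb[S_I=i]$. We use Fact~\ref{fact:pbd}(2) throughout.

Suppose that $f(L)\ge f(L-1)$. If $f(L-1)=0$, then the support lies in $[L,n]$, since $W(I)>0$. Otherwise $f$ is nondecreasing up to~$L$. In both cases $f$ attains its maximum at some $i\ge L$, and $\tau=1$ gives $Q(I)=W(I)\ge\max_if(i)$.

Suppose that $f(L)<f(L-1)$. The support contains $L-1$ and a larger integer, so $f(L)>0$. The denominator of $f(L)$ divides the product of the denominators of the $p_e$, so $f(L)\ge2^{-N}$. Hence $r=f(L)/f(L-1)$ lies in $[2^{-N},1)$. Let $\tau$ be the least element of $\cT$ with $\tau r\ge1$. Consecutive elements of $\cT$ have ratio at most $1+1/n$, so $\tau r\le1+1/n$.

The mass function $\tilde f$ of $\tS_I$ is log-concave, and $\tilde f(L)/\tilde f(L-1)=\tau r$. It follows that $\tilde f(i)\le\tilde f(L)$ for $i\le L$, and that $\tilde f(i)\le(1+1/n)^n\tilde f(L)\le3\tilde f(L)$ for $i>L$. Since $Q(I)\ge\tilde f(L)$, the lemma follows.
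\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Primes denote quantities defined by $I'$ in place of~$I$. Recall that $R$ exceeds a large absolute constant.

\medskip\noindent\emph{Step 1: power sums.}
Fix a class, and let $P_j=\sum_ex_e^j$ over the elements of $I$ in this class. The first-order entry gives $|P_1-P_1'|\le\Delta$. Summing over the classes,
\begin{equation}
\label{eq:X}
|X(I)-X(I')|\le3\Delta\le1,\qquad\text{so}\qquad X(I)\le R,\quad X(I')\le2R.
\end{equation}
For $j\ge2$, rounding $x_e^j$ down to a multiple of $\Delta$ loses at most $\min\{\Delta,x_e^2\}\le x_e\sqrt\Delta$. Hence $|P_j-P_j'|\le2R\sqrt\Delta$ for all $1\le j\le D$.

\medskip\noindent\emph{Step 2: one class.}
Let $F(w)=\prod_e(1+x_ew)$, over the elements of $I$ in the class. Suppose that $w\in\mathbb C$ has $|w|\le2$, and that $x_e|w|\le\rho\le1/2$ for every $e$ in the class. Then
\[
\log F(w)=\sum_{j\ge1}(-1)^{j+1}P_jw^j/j,
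\]
and likewise for~$F'$. The terms with $j\le D$ of the two series differ by at most $2^{D+1}\cdot2R\sqrt\Delta=4R^{-599}$ in total. The remaining terms contribute at most $4(X(I)+X(I'))\rho^D\le12R\rho^D$. Let $\zeta=4R^{-599}+12R\rho^D$. Whenever $\zeta\le1$, we obtain
\begin{equation}
\label{eq:class}
|F(w)-F'(w)|\le2\zeta\,|F(w)|.
\end{equation}

\medskip\noindent\emph{Step 3: characteristic functions.}
For real $\theta$, put $w=e^{\mathrm i\theta}-1$. The characteristic function of $\tS_I$ is
\[
\varphi(\theta)=e^{\mathrm i\theta h}\,F_{\mathrm{low}}(w)\,F_{\mathrm{middle}}(w)\,F_{\mathrm{high}}(\overline w),
\]
where $h$ is the number of high elements of $I$, which is the same for~$I'$. Each factor has modulus at most~$1$, since
\begin{equation}
\label{eq:modulus}
|1+x_ew|^2=1-q_e(1-q_e)|w|^2.
\end{equation}
So $|\varphi-\varphi'|$ is at most the sum of the differences between corresponding factors. We claim that $|\varphi(\theta)-\varphi'(\theta)|\le R^{-5}$ for all~$\theta$.

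First let $R>R_0$. Then $X(I)>R-1$, so both $X(I)$ and $X(I')$ are at least $R/2$. If $|w|\ge R^{-1/4}$, then \eqref{eq:var} and \eqref{eq:modulus} give $|\varphi|,|\varphi'|\le\exp(-\sqrt R/16)\le R^{-6}$. If $|w|<R^{-1/4}$, apply \eqref{eq:class} to each class with $\rho=R^{-1/4}$ and $D=32$. Then $\zeta\le13R^{-7}$, and $|\varphi-\varphi'|\le78R^{-7}$.

Now let $R=R_0$, and take $\rho=1/2$, so that $\zeta\le16R^{-599}$. The low and high classes have $x_e\le1/4$, so \eqref{eq:class} applies to them for every~$\theta$. Let $F$ and $F'$ belong to the middle class, and let $r$ be the common number of middle elements in $I$ and~$I'$. There are two cases.
\begin{itemize}
\item Suppose $r\ge300\ln R$. If $|w|\le1/2$, then \eqref{eq:class} applies. If $|w|>1/2$, then \eqref{eq:modulus} and $q_e(1-q_e)\ge3/16$ give $|F(w)|,|F'(w)|\le\exp(-3r/128)\le R^{-7}$.
\item Suppose $r<300\ln R$. On the whole complex circle of radius $1/2$ about the origin, \eqref{eq:class} gives $|F-F'|\le2\zeta(3/2)^r$. The polynomial $F-F'$ has degree at most~$r$. Apply the maximum principle to it inside the circle, and to $w^{-r}(F-F')(w)$ outside. For all $|w|\le2$ this gives
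\[
|F(w)-F'(w)|\le2\zeta\cdot6^r\le32R^{-599}\cdot R^{538}\le R^{-7}.
\]
\end{itemize}
So each of the three factors changes by at most $2R^{-7}$, and the claim holds.

\medskip\noindent\emph{Step 4: inversion.}
By Fourier inversion, the two mass functions differ by at most $R^{-5}$ at each integer. The integers within distance $R^2$ of $\E[\tS_I]$ therefore contribute at most $3R^{-3}$ to the sum. The counts and first-order entries show that $|\E[\tS_I]-\E[\tS_{I'}]|\le3\Delta\le1$. By \eqref{eq:var}, \eqref{eq:X} and Chebyshev's inequality, the other integers contribute at most $R/R^4+2R/(R^2-1)^2\le4R^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Every entry of the signature is a sum of nonnegative integer contributions, one from each element. Let $b=2R/\Delta+1$. An element $e$ contributes less than $b$ to each of the $3(D-1)$ higher-order entries. Let $\beta_e$ be the integer that has these contributions as its digits in base~$b$.

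Seven entries remain: three counts, three first-order entries, and the last entry. The contribution of $e$ to the last entry is at most $2nR\ln\tau=O(nRN)$, and can be computed exactly in time $\poly(N,R)$. So $\beta_e$ and the seven remaining contributions are all at most some $U_0=b^{3D}\poly(N)$. Let $\omega_{\tau,R}(e)$ be the integer that has these eight numbers as its digits in base $nU_0+1$.

Adding $n$ such weights produces no carry. Thus $\omega_{\tau,R}(I)=\omega_{\tau,R}(I')$ implies that the seven entries agree, and that $\sum_{e\in I}\beta_e=\sum_{e\in I'}\beta_e$. Agreement of the first-order entries gives $X(I')\le X(I)+3\Delta\le2R$. Every higher-order entry of $I$ or $I'$ is then at most $2R/\Delta<b$. So the two sums of the $\beta_e$ have no carries in base $b$ either, and the higher-order entries agree as well.

The weights are less than $(nU_0+1)^8=R^{O(D)}\poly(N)$. If $R=R_0$, then $R^{O(D)}=2^{O(\log^2(1/\eps))}$. If $R>R_0$, then $R\le n$ and $D=32$, so $R^{O(D)}=\poly(n)$.
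\end{proof}

\end{document}
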